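# Sharp Laws for the Minimal Size of Recurrent Arithmetic Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Tangpanitanon et al. observed numerically that the accuracy and the entanglement entropy (EE) of single-layer recurrent arithmetic circuits (RACs) saturate as the width $\chi$ grows, and used this to infer a minimal model. We prove saturation laws with matching upper and lower bounds. Consider a network of any width, with non-exploding gradients and a bounded capacity $\kappa$, reading independent words embedded in $d$ dimensions. For reviews of geometrically distributed length, the worst-case mean-square cost of reducing the width to $\chi$ is of order $\kappa\min\{d/\chi,\chi^{-1/2}\}$, however long the reviews are. The same rate is sharp for classification error. For reviews of fixed length $T$ and fixed $d$, the cost is of order $\kappa\min\{1,T/\chi\}$. We also prove a sharp ceiling on the EE, independent of width and length, and the existence of a limiting entanglement spectrum. Entanglement alone does not determine the minimal model: some product states need width $\Omega(T)$. The accuracy guarantee extends to text from any hidden Markov source.

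## 1. Introduction

Entanglement tells us how far a one-dimensional quantum state can be compressed. If the Schmidt coefficients decay quickly at every cut, a matrix product state (MPS) of small bond dimension approximates the state well [1, 2].

Machine learning poses a similar question, namely how many hidden neurons a task needs. For multiplicative recurrent networks the two questions meet, because these networks are translation-invariant MPS with boundary vectors [3], or equivalently weighted automata [4]. Tangpanitanon et al. [5] applied this correspondence to two sentiment analysis data sets. They found that accuracy and EE level off at a common width $\chi^*$, that $\chi^*$ grows with the embedding dimension, and that the Schmidt coefficients approach a limit. They asked for a theory connecting these observations to the minimum bias attainable by RACs.

Here we determine that bias in the worst case, up to constant factors. Take a network of capacity $\kappa$, defined in section 2.2, and a tolerated mean-square error $\varepsilon\ll\kappa$ in its logit. The minimal width is

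$$
\chi^*\asymp\frac{\kappa}{\varepsilon}\min\Big\{d,\frac{\kappa}{\varepsilon}\Big\}\quad\text{(variable length)},\qquad
\chi^*\asymp\frac{T\kappa}{\varepsilon}\quad\text{(large fixed length $T$, fixed $d$)}.
$$

The upper bounds keep the original word embedding. They do not depend on the original width or the dictionary size, and they do not require the network to forget. The lower bounds hold against all weights and all embeddings.

The closest earlier guarantees accumulate error along the sequence. Standard MPS truncation [1, 2] adds the discarded weights of all cuts and produces site-dependent tensors. Restoring shared weights with a position counter [6] costs another factor $T$. Together these tools give error $O(\kappa T^2/\chi)$ at fixed $d$. We remove one factor of $T$ and prove that the other is necessary.

The truncation of weighted automata in [7] is controlled by a Hankel matrix, which counts each string once per cut. The constants in the spectral pruning bounds of [8] grow with $T$, and recent results on quantum memory compression [9] control an error per time step. Work on tensor rank in second-order networks [10] concerns exact expressiveness.

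Our upper bounds rest on the invariant-subspace idea behind Popescu's noncommutative Adamyan–Arov–Krein theorem [11], whose use for automata was proposed in [12]. Our lower bounds use the sign-pattern method of [13, 14] and a low-rank phenomenon related to that of Raz and Spieker [15].

Section 2 introduces the models and the truncation tool. Section 3 proves the two laws and the results on entanglement. Section 4 discusses their scope, and the Appendix treats correlated text.

## 2. Statistical language modeling with stable RACs and MPS

### 2.1 RACs and the mapping to MPS

Each word $w$ of a finite dictionary has an embedding $\Phi(w)\in\mathbb R^d$. As in [5], a RAC of width $\chi$ computes

$$
h_t=(W^Hh_{t-1}+b_H)\odot(W^I\Phi(w_t)+b_I),\qquad h_0=0 .
$$

After the last word it outputs the logit $f=W^Oh+b^O$, and it predicts the sentiment $\sigma=+1$ if $f>0$ and $\sigma=-1$ otherwise.

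A RAC is a special *affine model*

$$
h_t=A(w_t)h_{t-1}+c(w_t)\in\mathbb R^n,\qquad f=\beta^\top h+b, \tag{1}
$$

where $A$ and $c$ are affine in $\Phi(w)$ and $h_0$ is any fixed vector. Appending a constant coordinate turns (1) into a translation-invariant MPS of bond dimension $n+1$.

**Lemma 1.** An affine model of dimension $n$ is computed by a RAC of width $n\min\{d+1,n+1\}$ with the same embedding.

*Proof.* Translate $h$ so that $h_0=0$. Each coordinate of $h_t$ is a sum of products of an affine function of $h_{t-1}$ with an affine function of $\Phi(w_t)$. Expanding in $(1,\Phi)$ gives $d+1$ products, and expanding in $(1,h_{t-1})$ gives $n+1$. Assign one neuron to each product. Then $h_t$ is a linear function of the neurons, also at $t=0$, so the neurons obey a RAC recursion. ∎

### 2.2 Text sources, stability and capacity

A *source* has $m$ states, an initial law $\pi$ and a substochastic transition matrix $Q$ with $Q^t\to0$. On moving to state $s$ it emits a word with law $p_s$. In state $s$ it stops with probability $\delta_s=1-\sum_{s'}Q_{ss'}$. The main text uses two sources with a single word law $p>0$:

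- **Variable length:** one state and $Q=q\in(0,1)$, so the length is $t$ with probability $(1-q)q^t$.
- **Fixed length:** states $0,\dots,T$, visited in order.

A *path* $\omega$ is an initial segment of a run, recording both states and words. Let $\nu(\omega)$ be its probability, and let $\nu_s$ be the total weight of the paths ending in $s$. We discard states with $\nu_s=0$. Write $\mathbb E_s$ for the average over paths ending in $s$, with weights $\nu(\omega)/\nu_s$. The average over complete runs is the mixture $\mathbb E=\sum_s\delta_s\nu_s\mathbb E_s$, and $\|f\|^2=\mathbb Ef^2$.

Splitting off the last step gives, for a function $\xi$ of the path,

$$
\mathbb E_{s'}\xi=\frac{\pi_{s'}}{\nu_{s'}}\xi(\varnothing_{s'})+\sum_s q_{s's}\,\mathbb E_s\mathbb E_{w\sim p_{s'}}\xi(\omega s'w),\qquad q_{s's}=\frac{\nu_sQ_{ss'}}{\nu_{s'}}. \tag{2}
$$

Here $\varnothing_{s'}$ is the empty path at $s'$, and the coefficients sum to one.

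Let $\bar h_s$ and $P_s$ be the mean and covariance of $h$ under $\mathbb E_s$, and put $P=\bigoplus_sP_s$. On block-diagonal matrices define the transfer map

$$
\mathcal E(X)_{s'}=\sum_sq_{s's}\,\mathbb E_{w\sim p_{s'}}A(w)X_sA(w)^\top .
$$

We call the model *stable* if $P$ is finite and $\mathcal E(I)\preceq I$. The inequality holds whenever back-propagated gradients do not grow in mean square. For a RAC it suffices that $\|W^H\|\le1$ and that each gate $(W^I\Phi+b_I)_i$ has mean square at most one under every $p_s$. Orthogonal dynamics, which never forgets, is included.

The *capacity* of a function $f$ is

$$
\kappa(f)=\inf\ \|\beta\|^2\max_s\operatorname{tr}P_s ,
$$

taken over stable affine models of any dimension that compute $f$ with the given embedding. For example, a stable RAC with readout weights $O(1/\chi)$ and variance $O(1)$ per neuron has $\kappa=O(1)$ at every width.

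The centered state $z=h-\bar h_s$ obeys

$$
z(\omega s'w)=A(w)z(\omega)+e_{s's}(w),\qquad e_{s's}=A\bar h_s+c-\bar h_{s'} .
$$

Since $\mathbb E_sz=0$, equation (2) yields

$$
P=C+\mathcal E(P),\qquad C_{s'}=\frac{\pi_{s'}}{\nu_{s'}}z(\varnothing_{s'})z(\varnothing_{s'})^\top+\sum_sq_{s's}\mathbb E_{w\sim p_{s'}}e_{s's}e_{s's}^\top\succeq0. \tag{3}
$$

**Lemma 2.** (a) For variable length, if any affine model of dimension $n$ with finite covariance computes $f$, then $\kappa(f)\le n\operatorname{Var}f$.

(b) For fixed length, if $f$ is affine in each $\Phi(w_t)$ and has Schmidt rank at most $k$ at every cut, then $\kappa(f)\le k\|f\|^2$.

*Proof.* (a) Write $P=UU^\top$ with $U$ of full column rank, and use the state $U^+z$, where $+$ denotes the pseudoinverse. Its covariance is the identity, so the new model is stable by (3). Its readout $U^\top\beta$ has squared norm $\operatorname{Var}f$.

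(b) Let $y_t$ list orthonormal left Schmidt functions at cut $t$, with $y_0=1$ and $y_T=f/\|f\|$. The left-canonical form of the MPS gives $y_t=B_t(w_t)y_{t-1}$ with $\mathbb EB_tB_t^\top=I$. Place the $B_t$ on the block subdiagonal of $A$. Then $\mathbb EAA^\top\preceq I$, $\operatorname{tr}P_t\le k$ and $\|\beta\|=\|f\|$. ∎

### 2.3 Truncation without accumulation of error

The next lemma is a finite-dimensional, block-diagonal form of the fixed-point step in [11]. We include a proof for completeness.

**Lemma 3.** Let the model be stable, and let $\theta>0$ not be an eigenvalue of $P$. There is a block-diagonal $G$ with

$$
0\preceq G\preceq C+\mathcal E(G)\preceq P,\qquad P-G\preceq\theta I,
$$

such that $\operatorname{rank}G_s$ is the number of eigenvalues of $P_s$ above $\theta$.

*Proof.* Put $J=P-\theta I$. Let $\mathcal G$ be the set of symmetric block-diagonal $G$ with $0\preceq G\preceq P$ and $J\preceq G$. It is compact and convex, and it contains $P$. For $G\in\mathcal G$, stability shows that

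$$
G'=C+\mathcal E(G)=P-\mathcal E(P-G)
$$

also lies in $\mathcal G$.

The matrix $Y=2G'-J$ satisfies $Y\succeq\pm J$. It is positive definite, since a null vector of $Y$ would be a null vector of both $Y\pm J$, hence of $J$. Thus $Z=Y^{-1/2}JY^{-1/2}$ has spectrum in $[-1,1]$.

Define $\Gamma(G)=Y^{1/2}Z_+Y^{1/2}$, where $Z_+$ is the positive part of $Z$. Since $\max\{0,x\}\le(1+x)/2$ on $[-1,1]$, we have $0\preceq\Gamma(G)\preceq G'$ and $J\preceq\Gamma(G)$. So $\Gamma$ is a continuous self-map of $\mathcal G$, and Brouwer's theorem gives a fixed point. Sylvester's law of inertia gives its block ranks. ∎

Write $\mu_1\ge\mu_2\ge\cdots$ for eigenvalues, padded with zeros.

**Proposition 4.** Let a stable model compute $f$, let $k\geq0$, and let $\theta>\max_s\mu_{k+1}(P_s)$. There is a recursion on paths,

$$
y(\omega s'w)=B_{s's}(w)y(\omega)+c_{s's}(w)\in\mathbb R^k, \tag{4}
$$

with coefficients affine in $\Phi(w)$, and a state-dependent affine readout $g$ of $y$, such that $\mathbb E(f-g)^2\le\theta\|\beta\|^2$. In particular, the infimum of the error over such recursions is at most $\kappa(f)/(k+1)$.

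*Proof.* Lower $\theta$ slightly if it is an eigenvalue of $P$. Take $G$ from Lemma 3, and set $G'=C+\mathcal E(G)$ and $F=G(G')^+$. Since $0\preceq G\preceq G'$, we have $FG'=G$ and $FG'F^\top\preceq G$. Define

$$
y(\varnothing_s)=F_sz(\varnothing_s),\qquad y(\omega s'w)=F_{s'}\big(A(w)y(\omega)+e_{s's}(w)\big).
$$

Each $F_s$ has rank at most $k$, so coordinates on the ranges put this in the form (4).

Let $\xi=(z,y,1)$ and $M^{(t)}_s=\mathbb E_s[\xi\xi^\top\mathbf 1(\text{length}<t)]$. By (2), $M^{(t+1)}=\mathcal T(M^{(t)})$ for an order-preserving affine map $\mathcal T$, and $M^{(0)}=0$. Using (3) and $\mathbb E_sz=0$,

$$
M^*:=\begin{pmatrix}P&G&0\\G&G&0\\0&0&1\end{pmatrix}\succeq0,\qquad
\mathcal T(M^*)=\begin{pmatrix}P&G'F^\top&0\\FG'&FG'F^\top&0\\0&0&1\end{pmatrix}\preceq M^*
$$

in every state. By induction $M^{(t)}\preceq M^*$ for all $t$. Testing against $(\beta,-\beta,0)$ and letting $t\to\infty$ gives

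$$
\mathbb E_s(\beta^\top z-\beta^\top y)^2\le\beta^\top(P_s-G_s)\beta\le\theta\|\beta\|^2 .
$$

Take $g=\beta^\top(\bar h_s+y)+b$ and average over the final state. The last claim follows from $\mu_{k+1}(P_s)\le\operatorname{tr}P_s/(k+1)$. ∎

## 3. Sentiment analysis by single-layer RACs of minimal width: sharp bounds

We measure the bias at width $\chi$ by

$$
D_\chi(f)=\inf_g\|f-g\|^2,
$$

where $g$ runs over RACs of width $\chi$ with any embedding. This quantity controls accuracy. For any joint law of text and label, and any margin $\gamma>0$, Markov's inequality gives

$$
\Pr[\sigma g\le0]\le\Pr[\sigma f<\gamma]+\|f-g\|^2/\gamma^2. \tag{5}
$$

We treat variable length first, then fixed length, and finally entanglement.

### 3.1 The trade-off between width and embedding dimension

**Theorem 1.** Consider variable length. For $d,\chi\ge1$ put $\rho=\min\{(d+1)/\chi,\chi^{-1/2}\}$.

(a) For every dictionary, $p$, $q$ and embedding of dimension $d$, every $f$ satisfies
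$$D_\chi(f)\le\sqrt2\,\rho\,\kappa(f).$$

(b) Let $B\ge1$ and let $q$ be sufficiently close to 1. There are a dictionary with uniform word law, an embedding of dimension $d$, and a function $f$ with values $\pm1$ and $\kappa(f)\le B$, with the following property. Every RAC of width $\chi$, with any embedding, mispredicts the label $\sigma=f$ with probability at least $2^{-19}\min\{1,B\rho\}$.

By (5) with $\gamma=1$, the two parts match for classification error. They also match for mean-square error, since each misprediction contributes at least 1.

*Proof of (a).* With one source state, (4) is an affine model. Let $k\ge0$ be the largest integer with $k\min\{d+1,k+1\}\le\chi$. Proposition 4 and Lemma 1 give $D_\chi(f)\le\kappa(f)/(k+1)$. By maximality, $(k+1)(d+1)>\chi$ and $2(k+1)^2\ge(k+1)(k+2)>\chi$. Hence $1/(k+1)\le\sqrt2\rho$.

*Proof of (b).* Let $N$ be the largest power of two not exceeding $\min\{d+1,16\sqrt\chi\}$. Let $k$ be the least power of two with $kN\ge256\chi$. Then

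$$
2\le N\le k,\qquad k\ge16,\qquad 1/k\ge\rho/1024 .
$$

Use $N$ words with affinely independent embeddings, so that every function of one word is affine in $\Phi$. Regard each word as $\log_2N$ bits.

*A hard table.* Put $M=k^2N$ and consider arrays on $[k]\times[N]\times[k]$ of the form

$$
\sum_{i=1}^\chi X_i(u)Y_i(a)Z_i(v)+Z_0(v). \tag{6}
$$

Their entries are polynomials of degree three in at most $4\chi k\le M/64$ variables. Zero entries can be made negative by lowering $Z_0$ slightly, without changing any prediction.

Warren's theorem [13] states that $M$ real polynomials of degree at most $\Delta$ in $V\le M$ variables take at most $(4e\Delta M/V)^V$ sign patterns in $\{\pm1\}^M$. So (6) yields at most $(768e)^{M/64}<e^{M/8}$ patterns. By Hoeffding's inequality, a uniformly random sign table is within Hamming distance $M/4$ of a given pattern with probability at most $e^{-M/8}$. Hence some table $\tau(u,a,v)$ differs from every pattern in more than a quarter of its entries.

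*The classifier.* Let $\ell=\lceil\log_Nk\rceil$, and let $j\ge0$ be least with $20k2^{-j}\le B$. Then $j\le k$ and $2^{-j}\ge\min\{1,B/(40k)\}$. Read the last $L=2\ell+1+j$ words of a review as follows:

- $u$ is the last $\log_2k$ bits of the first $\ell$ words;
- $a$ is the next word;
- $v$ is the first $\log_2k$ bits of the next $\ell$ words;
- the review is *active* if each of the final $j$ words begins with the bit 0.

Set $f=\tau(u,a,v)$ on active reviews. Set $f=1$ on all others, including those shorter than $L$.

Let $r_i$ be the rank of $f-1$, as a function of $L$ words, across the cut after word $i$. Counting the values of the bits of $u$ already read gives $r_i\le k/N^{\ell-i}$ for $1\le i\le\ell$. Counting those of $v$ still unread gives $r_{\ell+1+i}\le k/N^i$ for $0\le i<\ell$. The last $j+1$ ranks are at most 1. Therefore $\sum_{i=1}^Lr_i\le2(2k-2)+j+1\le5k$.

Write $f-1=B_L(w_L)\cdots B_1(w_1)$ as an MPS with these ranks. The affine model

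$$
h^1_t=B_1(w_t),\qquad h^i_t=B_i(w_t)h^{i-1}_{t-1},\qquad h_0=0,
$$

has $f=1+h^L$ at every length. Its state is bounded, and $\operatorname{Var}f\le4\cdot2^{-j}$. Lemma 2(a) gives $\kappa(f)\le20k2^{-j}\le B$.

*The error.* Take $q$ with $q^L\ge1/2$. Condition on an active review and on everything except $(u,a,v)$. This triple is then uniform, and the logit of any RAC has the form (6). Indeed, $X(u)$ is $W^Hh+b_H$ just before $a$ is read, $Y(a)$ is the gate vector, and the rest of the computation is affine in $X\odot Y$. The error is thus at least

$$
\tfrac14q^L2^{-j}\ge\tfrac18\min\{1,B\rho/40960\}\ge2^{-19}\min\{1,B\rho\}.\qquad∎
$$

The worst-case critical width therefore grows linearly with $d$ until $d$ is of order $\kappa/\varepsilon$, and then stops growing. The initial growth agrees qualitatively with the trend reported in [5].

### 3.2 Reviews of fixed length and the cost of weight sharing

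For fixed length, Proposition 4 gives a site-dependent MPS of bond dimension $k+1$ whose error does not depend on $T$. A RAC must use the same weights at every site, and this costs a full factor of $T$.

**Theorem 2.** Consider fixed length $T$.

(a) Every $f$ satisfies $D_\chi(f)\le\kappa(f)\min\{1,2(d+1)T/\chi\}$.

(b) Take two equally likely words with $\Phi=\pm1$. Let $T$ be sufficiently large, let $1\le\chi\le2^{\sqrt T}$, and let $k\ge1$ be the least power of two with $kT\ge88\chi$. There is an explicit $f$, with $\|f\|=1$ and Schmidt rank at most $k$ at every cut, such that

$$
D_\chi(f)\ \ge\ \frac14\ \ge\ \frac{\kappa(f)}{704}\min\{1,T/\chi\}.
$$

*Proof of (a).* The best constant has error $\operatorname{Var}f\le\kappa(f)$. If $\chi\ge(d+1)T$, put $k+1=\lfloor\chi/((d+1)T)\rfloor$, which is at least $\chi/(2(d+1)T)$. Store the vectors $y_1,\dots,y_T$ of (4) in separate blocks. Add $T$ coordinates that indicate the times $0,\dots,T-1$ and supply the additive terms. This is an affine model of dimension $T(k+1)$. Now apply Proposition 4 and Lemma 1.

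*Proof of (b).* The second inequality follows from Lemma 2(b) and $1/k\ge\min\{1,T/(176\chi)\}$. For the first, we construct a linear map that sends $f$ to a multiple of the identity and every narrow RAC to a matrix of low rank.

The monomials $\prod_t\Phi(w_t)^{b_t}$ form an orthonormal basis, indexed by binary strings $b$ of length $T$. On two words every embedding is affine in $\Phi$. In this basis a RAC $g$ therefore has coefficients $v_1^\top A_{b_T}\cdots A_{b_1}v_0$, with matrices of size $n=\chi+1$.

*The target.* Put $r=\lceil\log_2T\rceil+1$, $R=8r^2$ and $M=\lfloor T/(2R)\rfloor$. A *tile* is a binary string consisting, in order, of:

- the bit 1;
- a number in $\{0,\dots,R\}$, written with $\lceil\log_2(R+1)\rceil$ bits;
- a left label and a right label, each with $\log_2k$ bits.

For large $T$ we have $k\le\chi$, and $R+1$ tiles occupy at most $T/2$ bits. Consider strings of $R+1$ tiles separated by $R$ possibly empty runs of zeros, called *gaps*, and padded with zeros to length $T$. Each such string parses uniquely.

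Let $f$ be the normalized uniform superposition of the $k^R$ strings in which the tiles are numbered $0,\dots,R$ in order, every gap has length $M$, the right label of each tile equals the left label of the next, and the two outermost labels are zero. Apart from fixed bits, $f$ is a product of maximally entangled label pairs on disjoint intervals. Its Schmidt ranks are at most $k$.

*Cutting and reassembling.* A *cutting* $\zeta=(S,x,\alpha)$ chooses a set $S$ of $2r$ gaps. For each chosen gap it specifies a cut point in $\{0,\dots,M\}$ and a value of the label pair. The number of cuttings is

$$
K=\binom R{2r}\big(k(M+1)\big)^{2r}\ge\Big(\frac{kT}{4r}\Big)^{2r}. \tag{7}
$$

A cutting splits $f$ into pieces numbered $0,\dots,2r$. Each piece is a unit vector. Its labels at the cut gaps are fixed by $\alpha$, and its other pairs stay in normalized superposition.

The *type* of $\zeta$ records the total length and the total number of tiles of its odd pieces. There are at most $T^2$ types. Given $\zeta,\zeta'$ of the same type, alternate the even pieces of $\zeta'$ with the odd pieces of $\zeta$. Keep the two end pieces in place, and allow any order of the $r$ odd pieces and of the $r-1$ interior even pieces. Each arrangement $\eta$ gives a unit vector $|\zeta,\zeta',\eta\rangle$ on $T$ sites, with $R+1$ tiles. Define

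$$
H(g)_{\zeta\zeta'}=\sum_\eta\langle g|\zeta,\zeta',\eta\rangle ,
$$

and set the entry to zero when the types differ.

A nonzero overlap with $f$ requires the tile order $0,\dots,R$, which forces $S=S'$ and the original arrangement. The gap lengths and labels then force $\zeta=\zeta'$. Each cut gap contributes a factor $k^{-1/2}$, so

$$
H(f)=k^{-r}I_K. \tag{8}
$$

*A RAC has low rank.* Multiplying the matrices $A_b$ along a piece, and extending linearly, assigns an $n\times n$ matrix to each piece. Let $X_1,\dots,X_r$ belong to the odd pieces of $\zeta$, and $Y_1,\dots,Y_{r-1}$ to the interior even pieces of $\zeta'$. Put $Y_r=E_0v_0v_1^\top E_1$, where $E_0$ and $E_1$ belong to the first and last pieces. By cyclicity of the trace, $rH(g)_{\zeta\zeta'}$ is the coefficient of $\prod_it_it'_i$ in

$$
\operatorname{tr}\big[(XY)^r\big],\qquad X=\sum_it_iX_i,\quad Y=\sum_it'_iY_i .
$$

The power sums, elementary symmetric functions and complete symmetric functions satisfy Newton's identity $\mathsf p_r=\sum_{i=1}^r(-1)^{i-1}i\,\mathsf e_i\mathsf h_{r-i}$. Applied to the eigenvalues of $XY$, it gives

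$$
\operatorname{tr}\big[(XY)^r\big]=\sum_{i=1}^r(-1)^{i-1}i\operatorname{tr}\big[U_i(X)U_i(Y)\big],\qquad U_i(X)=\Lambda^iX\otimes\operatorname{Sym}^{r-i}X .
$$

The matrix $U_i$ has size at most $\binom ni\binom{n+r}{r-i}$, and these sizes sum to at most $\binom{2n+r}r$. The trace is thus a sum of at most $\binom{2n+r}r^2$ products of a polynomial in $X$ with a polynomial in $Y$. This number bounds the rank of each type block of $H(g)$.

For large $T$ we have $2n+r=2\chi+r+2\le kT/22$. With (7) and $\binom ar\le(ea/r)^r$,

$$
\frac{\operatorname{rank}H(g)}K\le T^2\Big(\frac{4e(2n+r)}{kT}\Big)^{2r}\le T^24^{-r}\le\frac12. \tag{9}
$$

*Small errors stay small.* We claim that every vector $\psi$ satisfies

$$
\|H(\psi)\|_F^2\le2Kk^{-2r}\|\psi\|^2. \tag{10}
$$

The triple $(S,S',\eta)$ determines the sequence $u$ of tile numbers. Let $\psi_u$ be the component of $\psi$ on strings with that sequence. Let $j(u)$ count the *breaks* of $u$, meaning adjacent numbers not of the form $i,i+1$. Breaks occur only at junctions between pieces. We use three facts.

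1. Fix $(S,S',\eta)$ and $x$. The vectors $|\zeta,\zeta',\eta\rangle$ for different admissible $(x',\alpha,\alpha')$ have disjoint supports. Hence $\sum_{x,x',\alpha,\alpha'}\langle\psi|\zeta,\zeta',\eta\rangle^2\le(M+1)^{2r}\|\psi_u\|^2$.

2. Fix $(S,S')$. An arrangement is determined by the successors of its $2r$ non-final pieces, and each piece has at most one possible successor that creates no break. So at most $\binom{2r}jj!\le(2r)^j$ arrangements have $j$ breaks, and $\sum_\eta(4r)^{-j(u)}\le2$.

3. Fix $u$, with $j$ breaks. The triple $(S,S',\eta)$ is determined by the positions of the $2r$ junctions among the $R$ gaps, and these must include the breaks. The number of triples is therefore at most $\binom{R-j}{2r-j}\le\binom R{2r}(2r/R)^j=\binom R{2r}(4r)^{-j}$.

Cauchy–Schwarz and fact 2, followed by fact 1, give

$$
\|H(\psi)\|_F^2\le2(M+1)^{2r}\sum_{S,S',\eta}(4r)^{j(u)}\|\psi_u\|^2 .
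$$

Fact 3 and $\sum_u\|\psi_u\|^2\le\|\psi\|^2$ now prove (10).

Finally, (8), (9) and the Eckart–Young theorem give $\|H(f-g)\|_F^2\ge k^{-2r}K/2$. By (10), $\|f-g\|^2\ge1/4$. ∎

The proof uses only the MPS form of $g$. It therefore also shows that the position-counter construction, with bond dimension $O(kT)$, is optimal up to a constant among all translation-invariant MPS with boundary vectors, even at constant error. For $k=1$ the target has zero entanglement at every cut, yet no RAC of width at most $T/88$ approximates it with squared error below $1/4$.

### 3.3 Entanglement saturation and the limiting spectrum

For fixed length, let $\lambda_1\ge\lambda_2\ge\cdots$ be the half-chain Schmidt coefficients of $f/\|f\|$ in $L^2(p)^{\otimes T}$, and let $S(f)=-\sum_i\lambda_i^2\log_2\lambda_i^2$. This is the EE of the dual MPS of [5] when the embedding has zero mean and identity covariance and the right boundary vector is the readout. Whitening the embedding can be absorbed into $W^I$ and $b_I$, so it leaves the classifier unchanged.

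**Theorem 3.** (a) At every width and length, every $f\ne0$ satisfies

$$
\sum_i\lambda_i\le1+\frac{\sqrt{\kappa(f)}}{\|f\|},\qquad S(f)\le2\log_2\Big(1+\frac{\sqrt{\kappa(f)}}{\|f\|}\Big).
$$

The entropy bound is asymptotically attained. If $k$ is a power of two and $T\ge2\log_2k$, some $f$ on two words has $\kappa(f)\le k\|f\|^2$ and $S(f)=\log_2k$.

(b) Fix $B>0$ and any label law in which both sentiments occur. Every sequence of networks with $\kappa\le B$ whose cross-entropy tends to the infimum over this class converges to the same function $f_*$. If $f_*\ne0$, their entanglement spectra and EE converge to those of $f_*$.

*Proof.* (a) Split the review into $u$ and $v$ at position $t$. For a stable model,

$$
f(uv)=\beta(v)^\top z(u)+f_0(v),\qquad\beta(v)=A(w_{t+1})^\top\cdots A(w_T)^\top\beta,\qquad f_0=\mathbb E_uf .
$$

Stability and independence give $\mathbb E\|\beta(v)\|^2\le\|\beta\|^2$. The first kernel is a product of two Hilbert–Schmidt maps, so its trace norm is at most $\|\beta\|\sqrt{\operatorname{tr}P_t}$. The second has rank at most one and norm at most $\|f\|$. This bounds $\sum_i\lambda_i$.

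Jensen's inequality gives $S=2\sum_i\lambda_i^2\log_2(1/\lambda_i)\le2\log_2\sum_i\lambda_i$. For attainment, place one maximally entangled pair of $k$-valued labels across the middle and apply Lemma 2(b).

(b) The set $\{\kappa\le B\}$ is convex. To see this, rescale two stable models so that their readouts are unit vectors. Their direct sum, with state $(\sqrt a\,h,\sqrt{1-a}\,h')$ and readout $(\sqrt a\,\beta,\sqrt{1-a}\,\beta')$, is stable. It computes the convex combination and averages the two covariance traces.

On this set $\operatorname{Var}f\le B$. Since both labels occur, a bound on the loss $\mathbb E\ln(1+e^{-\sigma f})$ also bounds the mean of $f$. Minimizing sequences are therefore bounded in a finite-dimensional space. The loss is strictly convex, so it has a unique minimizer $f_*$ on the closure of the set, and every limit point equals $f_*$. Schmidt coefficients and EE are continuous at nonzero functions. ∎

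By Lemma 1, every function of finite capacity is a RAC of some width. Optimal capacity-constrained RACs of increasing width thus form a minimizing sequence, and their spectra collapse onto a single limit.

## 4. Discussion and outlook

For stable networks, one width-independent quantity bounds both the entanglement and the gain from adding neurons. Theorems 1 and 2 give the resulting worst-case minimal width up to constants, and Theorem 3 gives an entropy ceiling and a limiting spectrum.

The results also limit what can be inferred from the EE, since a model with no entanglement may need width proportional to $T$. A sufficient width can instead be read from the covariance spectrum of the hidden state. For variable length, width $k\min\{d+1,k+1\}$ reproduces a stable RAC with any mean-square tolerance above $\|W^O\|^2\mu_{k+1}(P)$.

These theorems concern representation under a specified text source. They do not show that training finds a network of small capacity, and we have not measured $\kappa$ on movie reviews. They also do not explain the exponential spectral decay seen in [5]. At fixed length, the matching lower bound concerns logits, and the dependence on $d$ is not settled. For correlated text, a gap remains in the dependence on the number of source states.

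## Appendix. Accuracy saturation for correlated text

The sources of section 2.2 include $n$-gram models, hidden Markov models and mixtures of them. A RAC does not see the source state, but an enlarged word embedding compensates for this.

**Theorem 4.** Consider any source with $m$ states and any label law. Let $\kappa(f)<B$ and $k\ge0$. There is a RAC $\tilde g$ of width $m(k+1)(d+2)$, with an embedding of dimension $m(d+1)$, such that for all $\gamma>0$,

$$
\Pr[\sigma\tilde g\le0]\le\Pr[\sigma f<\gamma]+\frac{B}{(k+1)\gamma^2}.
$$

*Proof.* Proposition 4 gives a function $g$ of the path with $\mathbb E(f-g)^2\le B/(k+1)$. Let $\hat g(u)=\mathbb E[g\mid u]$, where $u$ is the complete review. Since $f$ depends only on $u$, Jensen's inequality gives the same bound for $\hat g$. By (5), it suffices to compute a function with the sign of $\hat g$.

Put $\tilde y=(y,1)$. Write (4) as $\tilde y(\omega s'w)=\tilde B_{s's}(w)\tilde y(\omega)$, and the readout as $g=v_s^\top\tilde y$. Let $x_s(u)$ be the sum of $\nu(\omega)\tilde y(\omega)$ over paths that emit $u$ and end in $s$. As in the forward algorithm for hidden Markov models,

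$$
x_{s'}(uw)=p_{s'}(w)\sum_sQ_{ss'}\tilde B_{s's}(w)x_s(u),\qquad
\tilde g(u):=\sum_s\delta_sv_s^\top x_s(u)=\Pr(u)\,\hat g(u).
$$

Embed $w$ by the $m(d+1)$ entries of the vectors $p_s(w)(1,\Phi(w))$. Each of the $m(k+1)$ coordinates of $x$ is then a sum of $d+1$ products of the kind used in Lemma 1. Translating the initial vector to zero adds one more. The construction in that lemma gives the stated RAC. ∎

Polynomial dependence on $m$ cannot be avoided. Take fixed length $T$ with two equally likely words, so that $m=T+1$. Each of the $2^T$ parity functions has margin 1 and, by Lemma 2(b), capacity at most 1.

Suppose RACs of width $\chi$ classify each parity with error at most $1/8$. Any two of these classifiers disagree with probability at least $1/4$. Since $4^T(3/4)^{5T}<1$, some $5T$ reviews distinguish all of them. On two words, a RAC logit is a polynomial of degree at most $2T+1$ in $V=\chi^2+4\chi+1$ parameters. Warren's theorem then forces either $V>5T$ or $2^T\le(20eT(2T+1))^V$. In both cases $\chi=\Omega(\sqrt{m/\log m})$.
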